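\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\CK}{CK}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ic}[1]{\langle #1\rangle}
\newcommand{\Ism}{I_{\mathrm{sm}}}
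\newcommand{\KLe}{\KL^{\mathrm{ell}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\title[Small maps and hyperbolic cohomology]{Small maps, hyperbolic cohomology, and\\ an elliptic Kazhdan-Lusztig Schubert basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the oriented homology theories in which singular complex varieties have fundamental classes that, like intersection homology, are preserved by small maps. They are exactly the theories whose formal group law is hyperbolic. In particular, hyperbolic homology is algebraic cobordism modulo small maps. These results hold with integer coefficients, and for Schubert varieties the fundamental classes are the KL-Schubert classes. If only small resolutions are taken into account, Schubert calculus goes further. We lift the KL-Schubert basis of any flag variety to the rational elliptic cohomology of Krichever and H\"ohn, in such a way that it agrees with the class of every small resolution.
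\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $G$ be a complex semisimple group, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. Schubert calculus rests on the fact that every Schubert variety $X(w)\subset G/P$, however singular, has a class in the Chow ring and in $K$-theory. In a general oriented cohomology theory \cite{LM}, singular varieties have no fundamental classes. One can use a Bott-Samelson resolution instead, but the result depends on the resolution unless the formal group law is $x+y-\beta xy$; see \cite{BE}.

Canonical Schubert classes have been found in one larger theory, hyperbolic cohomology, whose formal group law is
\begin{equation}\label{eq:hyp}
F_h(x,y)=\frac{x+y-\mu_1xy}{1-\mu_2xy}\,.
\end{equation}
These are the KL-Schubert classes of \cite{LZ,LZZ}, which are defined through the Kazhdan-Lusztig basis of the Hecke algebra. Lenart, Su, Zainoulline and Zhong \cite{LSZZ} proved that they agree with the classes of smooth Schubert varieties and of Zelevinsky's small resolutions, and they proposed hyperbolic cohomology as a test case for elliptic theories. This leaves two questions: what singles out the law \eqref{eq:hyp}, and how far beyond it can one go? It is also pointed out in \cite{LZeZ} that no geometric definition of hyperbolic cohomology is known.

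For arbitrary varieties, the problem goes back to Goresky and MacPherson \cite[Problem 10]{GM84}, who asked which Chern numbers extend to singular varieties compatibly with small resolutions. Totaro \cite{To} showed that such numbers come from the complex elliptic genus. Borisov and Libgober \cite{BL03} and Wang \cite{Wa} showed that this genus takes the same value on any two projective small resolutions of a variety. Intersection homology, however, is preserved by every small map, whether or not its source is smooth. We solve the problem for this stronger invariance, for all oriented theories at once.

Our first main result, Theorem~\ref{thm:class}, attaches to every variety $X$ a class $\ic X$ in its integral hyperbolic homology. This class commutes with smooth pull-backs, products and small maps. For Schubert varieties it is the KL-Schubert class, so the latter agrees with every small resolution, in every Lie type.

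Our second main result, Theorem~\ref{thm:universal}, is the converse. An oriented theory has fundamental classes preserved by small maps only if its formal group law is hyperbolic. Moreover, hyperbolic homology is the quotient of algebraic cobordism obtained by identifying smooth varieties that are joined by a chain of small maps. This is a geometric definition of the theory, parallel to Totaro's description of rational elliptic homology as bordism modulo flops. It follows that the only Chern numbers invariant under small maps are those of the $\chi_y$-genus.

The proofs go as follows. The associated graded of the intersection homology Hodge module is a sheaf on a Lagrangian subvariety of a cotangent bundle. Since direct images of Lagrangians are isotropic, all the identities we need take place in the top degree of connective $K$-theory, where they can be checked on coherent sheaves. A change of orientation and self-duality then produce a hyperbolic class. For the converse, we use three explicit pairs of smooth toric threefolds, each joined by a chain of small maps. Their equivariant classes give functional equations whose only solution, over any ring, is \eqref{eq:hyp}.

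Thus, beyond the hyperbolic case, one has to give up small maps with singular source. Our third main result, Theorem~\ref{thm:elliptic}, shows that for flag varieties the rest can be kept. We construct a basis of the equivariant Krichever-H\"ohn elliptic cohomology of $G/P$ which specializes to the KL-Schubert basis and agrees with all small resolutions. It has polynomial coefficients, so it is defined for every Krichever genus, including the Ochanine genus and the genera of level $N$. It is obtained by removing the poles of Borisov-Libgober classes through a triangular recursion. Unlike the first two results, this one uses rational coefficients and is proved only for Schubert varieties.

Several of the tools have a history. Hodge-theoretic classes of intersection complexes were defined in $G$-theory and in rational homology in \cite{BSY,CMS,Sc}; the new point in Theorem~\ref{thm:class} is that nothing is inverted. Working equivariantly on the cotangent bundle follows Ginzburg \cite{Gi} and Tanisaki \cite{Ta}, and the use of the top degree of connective $K$-theory follows Dai and Levine \cite{DL}. Relative canonical models were brought into this subject by Totaro \cite[Section 8]{To}, and our removal of poles is modelled on the Birkhoff factorization of Connes and Kreimer \cite{CK}. The elliptic classes of Rim\'anyi and Weber \cite{RW} are different from ours: they depend on dynamical parameters and deform the motivic Chern classes of cells.

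Section~\ref{sec:theories} compares hyperbolic homology with connective $K$-theory. Section~\ref{sec:class} constructs the classes $\ic X$ and identifies them for Schubert varieties. Section~\ref{sec:small} computes cobordism modulo small maps. Section~\ref{sec:elliptic} constructs the elliptic basis.

\section{Hyperbolic homology and connective $K$-theory}\label{sec:theories}
This section recalls the two theories and gives a criterion for a $K$-theory class to define a hyperbolic one.

\subsubsection*{Notation}
Schemes are quasi-projective over $\mathbb C$, and varieties are irreducible. A \emph{small map} is a projective birational morphism of varieties $g\colon X\to X'$ such that $Rg_*\IC_X\cong\IC_{X'}$, with rational coefficients. If $X$ has at most quotient singularities, this holds precisely when, for each $i>0$, the locus over which the fibers have dimension at least $i$ has codimension greater than $2i$; cf.\ \cite[\S6.2]{GM83}. A \emph{small resolution} is a small map with smooth source.

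An \emph{oriented theory} is an oriented Borel-Moore homology theory in the sense of \cite{LM}. We write $f^!$ for pull-backs and $1_Y$ for the fundamental class of a smooth variety $Y$. The universal oriented theory is algebraic cobordism $\Omega_*$. The group $\Omega_*(S)$ is generated by the classes $[Y\to S]$ of projective morphisms from smooth varieties, and $\Omega_*(\pt)$ is the Lazard ring $\bbL$.

\subsubsection*{The hyperbolic case}
A formal group law over a ring is \emph{hyperbolic} if it has the form \eqref{eq:hyp} for some elements $\mu_1,\mu_2$ of that ring. The coefficients of $xy$ and $xy^2$ in $F_h$ are $-\mu_1$ and $\mu_2$, so the classifying map $\bbL\to\bbZ[\mu_1,\mu_2]$ is surjective. Put $\mu_1=a+b$ and $\mu_2=ab$, and define
\[
\fh_*:=\Omega_*\otimes_\bbL\bbZ[\mu_1,\mu_2]\,,\qquad \fh'_*:=\Omega_*\otimes_\bbL\bbZ[a,b]=\fh_*\oplus b\,\fh_*\,.
\]
The theory used in \cite{LSZZ} is the specialization $a=t/\mu$, $b=t^{-1}/\mu$, where $\mu=t+t^{-1}$. Clearing denominators shows that
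\begin{equation}\label{eq:mult}
\frac{1-aF_h(x,y)}{1-bF_h(x,y)}=\frac{1-ax}{1-bx}\cdot\frac{1-ay}{1-by}\,.
\end{equation}

\subsubsection*{Connective $K$-theory}
Let $\CK_*:=\Omega_*\otimes_\bbL\bbZ[\beta]$ be the theory with law $x+y-\beta xy$. It maps to $G$-theory, where $1-\beta c_1(L)$ acts as $[L]^{-1}$. Dai and Levine \cite{DL} proved that $\CK_d(Z)$ is the image of the Grothendieck group of coherent sheaves on $Z$ of dimension at most $d$ in that of sheaves of dimension at most $d+1$. In particular,
\begin{equation}\label{eq:top}
\text{if $\dim Z\le d$, then $\CK_d(Z)=G_0(Z)$, and $\beta\colon\CK_{d-1}(Z)\to\CK_d(Z)$ is injective.}
\end{equation}
They also identify $\CK_*(Z)$, for $Z$ closed in a smooth variety, with cohomology with supports in $Z$. This gives pull-backs with supports along morphisms of smooth varieties, which correspond to derived pull-backs in $G$-theory.

\subsubsection*{Change of orientation}
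For a vector bundle $V$ with Chern roots $y_i$ in $\fh'_*$, put $\td(V):=\prod_i(1-by_i)$, and extend this multiplicatively to virtual bundles. Twisting the pull-backs of $\fh'_*$ by $\td$, as in \cite[\S7.4.2]{LM}, gives an oriented theory in which a first Chern class $y$ is replaced by $x=y/(1-by)$. Since $1-(a-b)x=(1-ay)/(1-by)$, its law is $x+y-(a-b)xy$, by \eqref{eq:mult}. Universality therefore gives maps
\[
\theta\colon\CK_*(Z)\to\fh'_*(Z)\,,\qquad \beta\mapsto a-b\,,
\]
which commute with push-forwards and external products, and satisfy
\begin{equation}\label{eq:RR}
\theta\circ f^!=\td(T_f)\,f^!\circ\theta\,,\qquad \theta\circ c_1(L)=\frac{c_1(L)}{1-b\,c_1(L)}\circ\theta\,.
\end{equation}
Here $f$ is an l.c.i.\ morphism with virtual tangent bundle $T_f$.

\begin{lem}\label{lem:descent}
Let $\dim Z\le d$, and let $\bbD:=R\mathcal Hom(-,\omega_Z^\bullet[-d])$ act on $G_0(Z)=\CK_d(Z)$. Suppose that $\bbD\gamma=[\det V]^{-1}\gamma$ for some $\gamma\in G_0(Z)$ and some virtual bundle $V$. Then $\td(V)^{-1}\theta(\gamma)$ lies in $\fh_d(Z)$.
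\end{lem}

\begin{proof}
Define $\partial(\xi_0+b\xi_1):=\xi_1$ for $\xi_0,\xi_1\in\fh_*$, so that $\fh_*=\ker\partial$. Let a bar denote the exchange of $a$ and $b$. For a polynomial $\phi$ in $a$, $b$ and Chern classes, we have
\[
\partial(\phi\,\xi)=\frac{\bar\phi-\phi}{a-b}\,\xi+\bar\phi\,\partial\xi\,.
\]
Write $\gamma$ as an integral combination of classes $\beta^j[Y\to Z]$ with $\dim Y=d-j$. The image of such a class under $\theta$ is the push-forward of $(a-b)^j\td(T_Y)$. Applying $\partial$ gives the image under $\theta$ of
\[
\beta^{j-1}\Big((-1)^j\prod_i(1-\beta x_i)-1\Big)[Y\to Z]\,,
\]
where the $x_i$ are the Chern roots of $T_Y$ in $\CK_*$; this expression is a polynomial in $\beta$ also when $j=0$. The product $\prod_i(1-\beta x_i)$ is the class of $\omega_Y$. By Grothendieck duality, we obtain $\gamma'\in\CK_{d-1}(Z)$ with
\[
\partial\theta(\gamma)=\theta(\gamma')\,,\qquad \beta\gamma'=\bbD\gamma-\gamma\,.
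\]
Let $x$ and $y$ be the first Chern classes of $L=\det V$ in $\CK_*$ and in $\fh'_*$. Then
\[
\partial\Big(\frac{\theta(\gamma)}{1-by}\Big)=\frac{\theta(x\gamma+\gamma')}{1-ay}\,,\qquad \beta(x\gamma+\gamma')=\bbD\gamma-[L]^{-1}\gamma=0\,.
\]
By \eqref{eq:top} we get $x\gamma+\gamma'=0$, so $\td(L)^{-1}\theta(\gamma)\in\fh_d(Z)$. Finally, \eqref{eq:mult} shows that the universal series $\td(\det V)/\td(V)$ is symmetric in $a$ and $b$, so its coefficients lie in $\bbZ[\mu_1,\mu_2]$.
\end{proof}

\section{Intersection classes of singular varieties}\label{sec:class}
In this section, we attach a connective $K$-theory class to each Hodge module and derive from it the classes $\ic X$.

\subsubsection*{Hodge modules}
We use Saito's polarizable pure Hodge modules \cite{Sa88,Sa90}, with right $\mathcal D$-modules. Let $M$ be one on a smooth variety $N$ of dimension $e$. We need the following results.
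\begin{enumerate}
\item[(S1)] The associated graded $\gr M$ for the Hodge filtration is a graded coherent Cohen-Macaulay sheaf on $T^*N$, with conic Lagrangian support.
\item[(S2)] Let $f\colon N\to N'$ be a projective morphism of smooth varieties, and consider
\[
T^*N\xleftarrow{\ df\ }N\times_{N'}T^*N'\xrightarrow{\ p\ }T^*N'\,.
\]
Then $\calH^i(Rp_*L(df)^*\gr M)\cong\gr\calH^if_*M$ as graded sheaves. This is Laumon's formula \cite{La} combined with Saito's strictness theorem.
\end{enumerate}
For a closed subvariety $X\subset N$ of dimension $n$, let $M_X:=\IC^H_X(n)$. The twist is chosen so that $\gr_pM_X=0$ for $p<0$, and $\gr_0M_X=\omega_X$ on the smooth locus.
\begin{enumerate}
\item[(S3)] Among Hodge modules with strict support $X$, the module $M_X$ is determined by its restriction to a dense open subset of $X$. Its formation commutes with smooth pull-backs and external products. It is self-dual up to a Tate twist. Hence $\mathcal Ext^e_{T^*N}(\gr M_X,\omega_N)\cong\gr M_X$ up to a shift of the grading, and $\gr_p\DR(M_X)$ is Grothendieck dual to $\gr_{n-p}\DR(M_X)$.
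\end{enumerate}

\subsubsection*{The class of a Hodge module}
Let $M$ be supported in a closed subset $X\subset N$. For $m\ge0$, consider the vector bundle $E:=T^*N\boxtimes\calO(1)$ over $N\times\bbP^m$, and the coherent sheaf
\[
\calG_M:=\bigoplus_p\gr_pM\boxtimes\calO(-p)
\]
on its total space. Its support $\Lambda$ has dimension at most $e+m$, so \eqref{eq:top} gives a class $[\calG_M]\in\CK_{e+m}(\Lambda)$. Pull this class back by the zero section $s$. By the projective bundle formula,
\[
s^![\calG_M]=\sum_{j=0}^mc_j(M)\,u^j\in\CK_m(X\times\bbP^m)\,,\qquad u:=c_1(\calO(1))\,,\quad c_j(M)\in\CK_j(X)\,.
\]
The sheaf $\calG_M$ is flat over $\bbP^m$, so by \eqref{eq:top} its class is compatible with restriction to $\bbP^{m-1}$. Thus $c_j(M)$ does not depend on $m\ge j$, and we put $c(M):=\sum_{j\ge0}c_j(M)u^j$. A Tate twist multiplies $\calG_M$ by $\calO(-1)$, so
\begin{equation}\label{eq:tate}
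c(M(1))=(1-\beta u)\,c(M)\,.
\end{equation}

\begin{prop}\label{prop:push}
Let $f\colon N\to N'$ be a projective morphism of smooth varieties, and let $X':=f(X)$. Then
\[
f_*c(M)=\sum_i(-1)^ic(\calH^if_*M)\in\CK_*(X')[[u]]\,.
\]
\end{prop}

\begin{proof}
Let $e'$, $E'$ and $s'$ be the data for $N'$, and keep the names $df$ and $p$ for the maps of (S2) twisted by $\calO(1)$. The correspondence in (S2) takes closed conic isotropic subsets to closed conic isotropic subsets \cite[Proposition 8.3.11]{KS}. Hence $\Lambda':=p(df^{-1}\Lambda)$ has dimension at most $e'+m$. The identity
\[
p_*(df)^![\calG_M]=\sum_i(-1)^i[\calG_{\calH^if_*M}]
\]
holds in $G_0(\Lambda')$ by (S2), and therefore in $\CK_{e'+m}(\Lambda')$ by \eqref{eq:top}. Now apply $s'^!$. The square formed by $p$, $f$ and the zero sections is Cartesian and transversal, and $df$ takes the zero section to the zero section. So $s'^!p_*(df)^!=f_*s^!$.
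\end{proof}

\begin{lem}\label{lem:cX}
For a variety $X$ of dimension $n$, the series $c(X):=c(M_X)$ does not depend on the embedding $X\subset N$. It has the following properties.
\begin{enumerate}
\item It is a polynomial in $u$ of degree at most $n$, and $c(\pt)=1$.
\item If $g\colon X\to X'$ is small, then $g_*c(X)=c(X')$.
\item We have $c(X\times X')=c(X)\times c(X')$.
\item If $g\colon X'\to X$ is smooth and $T_g$ has Chern roots $x_i$, then $c(X')=\prod_i(u-x_i)\,g^!c(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrinking $N$ around $X$ does not change $c(M_X)$. Given embeddings in $N_1$ and $N_2$, choose a smooth projective compactification $\overline N_2$ of $N_2$. Then $X$ is closed in $N_1\times\overline N_2$. Proposition~\ref{prop:push}, applied to the projection to $N_1$, shows that $N_1$ and $N_1\times N_2$ give the same series. By symmetry, so does $N_2$.

(1) By \eqref{eq:top}, the vanishing of $c_j$ for $j>n$ can be checked in $G$-theory. There the Koszul complex of the zero section gives
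\[
c(X)=\sum_p[\gr_p\DR(M_X)]\,(1-\beta u)^p\,.
\]
The terms with $p<0$ vanish, hence so do those with $p>n$, by (S3).

(2) Embed $X'$ in $N'$ and $X$ in $N'\times\bbP^r$, so that $g$ is induced by the projection. By smallness and (S3), the direct image of $M_X$ is $M_{X'}$. Apply Proposition~\ref{prop:push}.

(3) The sheaf $\calG_{M_{X\times X'}}$ is the derived restriction of $\calG_{M_X}\boxtimes\calG_{M_{X'}}$ over the diagonal of $\bbP^m\times\bbP^m$. Apply \eqref{eq:top} and pull back to the zero section.

(4) Suppose first that $g$ is the base change of a smooth morphism $f\colon N'\to N$. Then $\calG_{M_{X'}}$ is the pull-back of $\calG_{M_X}$ to the subbundle $f^*E\subset E'$, tensored with $\omega_f$. The quotient bundle is $T_f^*\boxtimes\calO(1)$, whose top Chern class is $\prod_i(u-x_i)/(1-\beta x_i)$. Since $[\omega_f]=\prod_i(1-\beta x_i)$, the formula follows.

This case includes all smooth morphisms of affine varieties, because smooth algebras lift along surjections of rings \cite[Tag 07M8]{St}. In general, choose $N'\supset X'$ so that $g$ extends to a morphism $N'\to N$. By Jouanolou's device, there are affine bundles $\wt N\to N$ and $\wt N'\to N'\times_N\wt N$ with affine total spaces. Let $\wt X$ and $\wt X'$ be the preimages of $X$ and $X'$ in them. The formula holds for $\wt X\to X$, for $\wt X'\to\wt X$, and for $\wt X'\to X'$. Pull-back along the last map is injective, so it holds for $g$.
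\end{proof}

\subsubsection*{The intersection class}
We now change the orientation, substituting $u=y/(1-by)$.

\begin{dfn}
For a variety $X$ of dimension $n$, put
\[
C_X(y):=\sum_{j=0}^n\theta(c_j(X))\,y^j(1-by)^{n-j}\in\fh'_*(X)[y]\,.
\]
The intersection class $\ic X$ is the coefficient of $y^n$ in $C_X(y)$.
\end{dfn}

\begin{thm}\label{thm:class}
For every variety $X$ of dimension $n$, the class $\ic X$ lies in $\fh_n(X)$. Moreover:
\begin{enumerate}
\item if $g\colon X'\to X$ is smooth, then $g^!\ic X=\ic{X'}$, and in particular $\ic Y=1_Y$ for smooth $Y$;
\item if $g\colon X\to X'$ is small, then $g_*\ic X=\ic{X'}$;
\item we have $\ic{X\times X'}=\ic X\times\ic{X'}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\calG=\calG_{M_X}$ and take $m\ge n$. By (S3), $\mathcal Ext^e_E(\calG,\omega_N)\cong\calG\otimes\calO(n')$ for some $n'$. Over the smooth locus of $X$, the sheaf $\calG$ is the pull-back of $\omega_X$ to the twisted conormal bundle, and the determinant of the normal bundle of the latter in $E$ has degree $n$ on $\bbP^m$. So $n'=n$. The canonical bundle of $E$ is $\omega_N\otimes\omega_{\bbP^m}\otimes(\det E)^{-1}$. Together with (S1), this gives
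\[
\bbD[\calG]=[\det V]^{-1}[\calG]\in G_0(\Lambda)\,,\qquad V:=E+T_{\bbP^m}-\calO(1)^{\oplus n}\,.
\]
By Lemma~\ref{lem:descent}, the class $\td(V)^{-1}\theta[\calG]$ lies in $\fh_*(\Lambda)$. Let $y=c_1(\calO(1))$ in $\fh_*$. By \eqref{eq:RR}, the pull-back of this class to the zero section is
\[
(1-by)^n\td(T_{\bbP^m})^{-1}\,\theta\Big(\sum_jc_j(X)u^j\Big)=C_X(y)\in\fh_*(X\times\bbP^m)\,.
\]
So all the coefficients of $C_X(y)$ lie in $\fh_*(X)$.

Let $g$ be smooth, and let $y_i$ be the hyperbolic Chern roots of $T_g$. Since
\[
(1-by)(1-by_i)\Big(\frac y{1-by}-\frac{y_i}{1-by_i}\Big)=y-y_i\,,
\]
Lemma~\ref{lem:cX}~(4) and \eqref{eq:RR} give $C_{X'}(y)=\prod_i(y-y_i)\,g^!C_X(y)$. By parts (2) and (3) of the same lemma, $C_X(y)$ is preserved by small maps and is multiplicative. Taking leading coefficients proves the theorem.
\end{proof}

\begin{rema}{\rm
For smooth $X$ we have $C_X(y)=\sum_i(-1)^ic_i(T_X)y^{n-i}$. Thus the proof also extends each hyperbolic Chern class to singular varieties, compatibly with small maps.}
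\end{rema}

\subsubsection*{KL-Schubert classes}
Suppose that $T$ acts linearly on $X$. By Theorem~\ref{thm:class}~(1), the intersection classes of the finite-dimensional approximations to the Borel construction are compatible. They define an equivariant class, still denoted by $\ic X$, for which the theorem remains true.

Let $W$ be the Weyl group and $\{\gamma_w\}$ the Kazhdan-Lusztig basis. Recall from \cite[Section 5]{LSZZ} that $\KL_w=\mu^{-\ell(w)}\psi(\gamma_w)\odot\pt_e$, where the homomorphism $\psi$ sends $\gamma_s$, for a simple reflection $s$, to $\mu$ times the push-pull operator of $s$. If $w$ is a minimal coset representative for $P=P_J$, then $\KL^J_w$ is the class on $G/P_J$ whose pull-back under $\pi_J\colon G/B\to G/P_J$ is $\KL_{ww_J}$.

\begin{prop}\label{prop:KL}
Under the specialization $a=t/\mu$, $b=t^{-1}/\mu$, the image of $\ic{X(w)}$ in $\fh_T(G/P_J)$ is $\KL^J_w$.
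\end{prop}

\begin{proof}
By Theorem~\ref{thm:class}~(1), we may assume that $P_J=B$. Let $\rho\colon Z\to X(w)$ be the Bott-Samelson resolution for a reduced word $s_1\cdots s_\ell$. Writing $d=\ell(w)-\ell(v)$, define integers $h_{v,j}$ by
\[
\gamma_{s_1}\cdots\gamma_{s_\ell}=\sum_{v\le w}\sum_{j=0}^dh_{v,j}\,t^{d-2j}\gamma_v\,.
\]
Applying $\mu^{-\ell}\psi(\,\cdot\,)\odot\pt_e$ gives $[Z]=\sum h_{v,j}a^{d-j}b^j\KL_v$. On the other hand, the decomposition theorem gives (see \cite{Sp,Ta})
\[
\rho_*M_Z\cong\bigoplus_{v,j}M_{X(v)}(d-j)[d-2j]^{\oplus h_{v,j}}\,.
\]
The same holds on each approximation to the Borel construction, as the strata remain simply connected and the fibers of $\rho$ are unchanged. By Proposition~\ref{prop:push} and \eqref{eq:tate},
\[
\rho_*C_Z(y)=\sum_{v,j}h_{v,j}\,(ay-1)^{d-j}(by-1)^j\,C_{X(v)}(y)\,.
\]
The leading coefficient gives $[Z]=\sum h_{v,j}a^{d-j}b^j\ic{X(v)}$. Since $h_{w,0}=1$, the result follows by induction on $\ell(w)$.
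\end{proof}

\begin{lem}\label{lem:equiv}
A small resolution $Y\to U$ of a $B$-stable open subset $U\subset X(w)$ is the blow-up of a $B$-stable ideal. In particular, it is $B$-equivariant.
\end{lem}

\begin{proof}
The variety $U$ is normal and no divisor is contracted, so $Y=\Proj\bigoplus_{r\ge0}\calO_U(-rD)$ for some Weil divisor $D$. We may change $D$ by Cartier divisors. The open cell is an affine space, and its complement is the support of an effective Cartier divisor. So we may take $D$ effective and supported on that complement. Then $Y$ is the blow-up of the $B$-stable ideal $\calO_U(-rD)$, for $r$ sufficiently divisible.
\end{proof}

Theorem~\ref{thm:class} and Proposition~\ref{prop:KL} now give a common generalization of the two theorems of \cite{LSZZ} on hyperbolic cohomology.

\begin{cor}
In any $G/P_J$, the class of any small resolution of $X(w)$ is $\KL^J_w$.
\end{cor}

\section{Algebraic cobordism modulo small maps}\label{sec:small}
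Two varieties that are projective over a scheme $S$ are called \emph{small-equivalent} over $S$ if they are joined by a chain of small maps over $S$, pointing in either direction. Let $\Ism\subset\bbL$ be the subgroup generated by the differences $[Y]-[Y']$ of small-equivalent smooth projective varieties. It is an ideal, because the product of a small map with a smooth variety is small. We will show that the universal formal group law $F$ becomes hyperbolic modulo $\Ism$.

\subsubsection*{A family of toric threefolds}
Fix $m\ge1$. Let $Q\subset\mathbb R^2$ be the sum of the positive quadrant and the convex hull of the points $(j(j+1)/2,\,m-j)$, for $0\le j\le m$. For rational $s$ with $0<s\le m^2+1$, consider the polytope
\[
\Pi(s):=\{\xi\in\mathbb R^3\mid(\xi_1,\xi_3)\in Q,\ \ \xi_2\ge0,\ \ \xi_1+\xi_2\ge s,\ \ \xi_1+\xi_2+\xi_3\le K\}\,,
\]
where $K$ is a fixed large integer. Its primitive inner facet normals do not depend on $s$. They are
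\[
q_j:=e_1+je_3\ \ (0\le j\le m)\,,\quad q_{m+1}:=e_3\,,\quad e_2\,,\quad p:=e_1+e_2\,,\quad e_0:=-e_1-e_2-e_3\,.
\]
The polytope is simple unless $s=j(j+1)/2$ with $1\le j\le m$. In that case it has one non-simple vertex, where the facets with normals $e_2,p,q_j,q_{j+1}$ meet. The toric varieties of $\Pi(s\pm\varepsilon)$ then map to that of $\Pi(s)$, each contracting a single curve. These maps are small, since their sources are threefolds with quotient singularities.

Let $Y_m^-$ and $Y_m^+$ be the toric varieties of $\Pi(1/2)$ and $\Pi(m^2+1)$. By the above, they are joined by a chain of equivariant small maps. Their fans share the maximal cones
\[
(p,q_0,q_1)\,,\quad(e_0,e_1,p)\,,\quad(e_0,p,e_2)\,,\quad(e_0,e_2,e_3)\,,\quad(e_0,q_j,q_{j+1})\ \ (0\le j\le m)\,,
\]
and the remaining maximal cones are
\begin{equation}\label{eq:cones}
\begin{aligned}
Y_m^-&:\quad(p,e_2,q_1)\,,\quad(e_2,q_j,q_{j+1})\ \ (1\le j\le m)\,;\\
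Y_m^+&:\quad(p,e_2,e_3)\,,\quad(p,q_j,q_{j+1})\ \ (1\le j\le m)\,.
\end{aligned}
\end{equation}
All these cones are unimodular, so $Y_m^-$ and $Y_m^+$ are smooth.

\subsubsection*{Equivariant classes}
Let $\ep_1,\ep_2,\ep_3$ be the basis of characters dual to $e_1,e_2,e_3$. The equivariant cobordism ring of a point is $\bbL[[x_{\ep_1},x_{\ep_2},x_{\ep_3}]]$, with $x_{\la+\nu}=F(x_\la,x_\nu)$. Let $\Delta_m$ be the difference of the equivariant classes of $Y_m^+$ and $Y_m^-$ in this ring.

\begin{lem}\label{lem:Delta}
All the coefficients of $\Delta_m$ lie in $\Ism$.
\end{lem}

\begin{proof}
Over $\bbP^i\times\bbP^j\times\bbP^k$, take the torus bundle given by the three line bundles $\calO(1)$, and form the associated bundles with fibers our toric threefolds. They are projective. The induced maps between them are small, since this can be checked locally on the base. So the bundles with fibers $Y_m^+$ and $Y_m^-$ are small-equivalent. If $\delta_{ijk}$ denote the coefficients of $\Delta_m$, the difference of their classes is
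\[
\sum_{i'\le i,\ j'\le j,\ k'\le k}\delta_{i'j'k'}\,[\bbP^{i-i'}][\bbP^{j-j'}][\bbP^{k-k'}]\in\Ism\,.
\]
The claim follows by induction on $i+j+k$.
\end{proof}

By the localization formula, the equivariant class of a smooth projective toric threefold is the sum, over its maximal cones, of $1/(x_{\la_1}x_{\la_2}x_{\la_3})$, where $(\la_1,\la_2,\la_3)$ is the basis dual to the cone. Subdividing a two-dimensional unimodular cone by the sum of its generators changes its contribution by
\[
\kappa(\la,\nu):=\frac1{x_\la x_{\nu-\la}}+\frac1{x_\nu x_{\la-\nu}}-\frac1{x_\la x_\nu}\,,
\]
where $(\la,\nu)$ is the dual basis. This series also appears in the twisted braid relations of \cite{HMSZ}. Write $F(x,y)=x+y-xyH(x,y)$, and put $\kappa(\la):=1/x_\la+1/x_{-\la}=H(x_{-\la},x_\la)$. From $x_{\la+\nu}=F(x_\la,x_\nu)$ we get
\begin{equation}\label{eq:kappa}
x_{\la+\nu}\,\kappa(\la,\la+\nu)=\kappa(\nu)-H(x_\la,x_\nu)\,.
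\end{equation}
The right side vanishes for $\la=-\nu$, so $\kappa(\la,\nu)$ is a power series in $x_\la$ and $x_\nu$.

\begin{prop}\label{prop:hyp}
The image of $F$ over $\bbL/\Ism$ is hyperbolic.
\end{prop}

\begin{proof}
Let $\Sigma_m(\ep_1,\ep_3)$ be the total contribution of the two-dimensional cones $(q_j,q_{j+1})$, $1\le j\le m$, in the plane spanned by $e_1$ and $e_3$. Passing from $m$ to $m+1$ subdivides the cone $(e_1+me_3,e_3)$, whose dual basis is $(\ep_1,\ep_3-m\ep_1)$. Hence
\[
\Sigma_{m+1}(\la,\nu)-\Sigma_m(\la,\nu)=\kappa(\la,\nu-m\la)\,.
\]
The basis dual to $(e_1,p,e_3)$ is $(\ep_1-\ep_2,\ep_2,\ep_3)$. So \eqref{eq:cones} gives
\[
\Delta_m=\frac{\Sigma_m(\ep_1-\ep_2,\ep_3)-\Sigma_m(\ep_1,\ep_3)}{x_{\ep_2}}+\Xi\,,
\]
where $\Xi$ comes from the cones $(p,e_2,e_3)$ and $(p,e_2,q_1)$ and does not depend on $m$. Therefore
\[
x_{\ep_2}(\Delta_{m+1}-\Delta_m)=\kappa\big(\ep_1-\ep_2,\,\ep_3-m(\ep_1-\ep_2)\big)-\kappa(\ep_1,\,\ep_3-m\ep_1)\,.
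\]
This is an identity of power series. Reduce it modulo $\Ism$, so that the left side vanishes by Lemma~\ref{lem:Delta}, and substitute $\ep_1=\ep_2=\la$ and $\ep_3=\nu+m\la$. For $m=1$ and $m=2$ we obtain
\[
\kappa(0,\nu+\la)=\kappa(\la,\nu)=\kappa(0,\nu+2\la)\,.
\]
Taking $\nu=-\la$ shows that $\kappa(0,\la)$ is a constant $\mu_2\in\bbL/\Ism$, and hence $\kappa(\la,\nu)=\mu_2$. Now \eqref{eq:kappa} reads
\[
\kappa(\nu)=H(x_\la,x_\nu)+\mu_2F(x_\la,x_\nu)\,.
\]
The right side is symmetric in $\la$ and $\nu$, so $\kappa(\nu)$ is a constant $\mu_1$. Thus $F=x+y-xy(\mu_1-\mu_2F)$, which is \eqref{eq:hyp}.
\end{proof}

\subsubsection*{The classification}
We can now prove the main result of this section.

\begin{thm}\label{thm:universal}
{\rm (1)} For an oriented theory $A_*$, the following are equivalent.
\begin{enumerate}
\item[(a)] One can assign to every projective variety $X$ a class in $A_*(X)$ which equals $1_X$ for smooth $X$ and is preserved by push-forward along small maps.
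\item[(b)] One can assign to every variety a class in $A_*$ with all three properties of Theorem~{\rm\ref{thm:class}}.
\item[(c)] The formal group law of $A_*$ is hyperbolic.
\end{enumerate}

{\rm (2)} For every scheme $S$, the group $\fh_*(S)$ is the quotient of $\Omega_*(S)$ by the relations $[Y\to S]=[Y'\to S]$, where $Y$ and $Y'$ are smooth and small-equivalent over $S$.
\end{thm}

\begin{proof}
(1) If (a) holds, then small-equivalent smooth projective varieties have the same class in $A_*(\pt)$. So $\bbL\to A_*(\pt)$ kills $\Ism$, and (c) follows from Proposition~\ref{prop:hyp}. If (c) holds, then $\Omega_*\to A_*$ factors through $\fh_*$, and the images of the classes $\ic X$ satisfy (b). Clearly (b) implies (a).

(2) The relations hold in $\fh_*(S)$ by Theorem~\ref{thm:class}. By Proposition~\ref{prop:hyp}, the kernel of $\bbL\to\bbZ[\mu_1,\mu_2]$ lies in $\Ism$. So the kernel of the surjection $\Omega_*(S)\to\fh_*(S)$ lies in $\Ism\Omega_*(S)$. This group is generated by the differences $[Y\times Z\to S]-[Y'\times Z\to S]$, with $Y$ and $Y'$ small-equivalent over a point, and these are among the relations.
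\end{proof}

The map $\bbL\to\bbZ[\mu_1,\mu_2]$ is the homogeneous $\chi_y$-genus: it sends a smooth projective $n$-fold $Y$ to $\sum_p(-1)^p\chi(Y,\Omega^p_Y)a^{n-p}b^p$. The case $S=\pt$ therefore gives the following.

\begin{cor}\label{cor:chern}
A homomorphism from $\bbL_n$ to an abelian group extends to a function on all projective $n$-folds that is invariant under small maps if and only if it factors through the $\chi_y$-genus.
\end{cor}

\begin{rema}{\rm
In particular, the elliptic genus has no such extension. This is consistent with \cite{To,BL03,Wa}. For $m\ge2$, the chain from $Y_m^-$ to $Y_m^+$ passes through quotient singularities and contains flips, which change the canonical class.}
\end{rema}

\section{The elliptic KL-Schubert basis and small resolutions}\label{sec:elliptic}
In this section, we lift the KL-Schubert basis to elliptic cohomology, keeping its compatibility with small resolutions.

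\subsubsection*{Rational theories}
For a $\bbQ$-algebra $A$, let $H^T(X;A)$ be the completed $T$-equivariant Chow group of $X$ with coefficients in $A$, and put $A[[\ft]]:=H^T(\pt;A)$. If $X$ is a locally closed union of Schubert cells, then $H^T(X;A)$ is a free $A[[\ft]]$-module on the closures of its cells. Let a formal group law over $A$ have exponential $1/\Phi(x)$, with $\Phi\in x^{-1}+A[[x]]$. By \cite[Theorem 4.1.28]{LM}, the corresponding equivariant theory is $H^T(-;A)$ with its usual push-forwards, and with pull-backs twisted by the class $\prod_ix_i\Phi(x_i)$ of the relative tangent bundle. In this section, the $x_i$ are Chern roots in the Chow ring. By \eqref{eq:mult}, the hyperbolic law corresponds to
\[
\Phi_h(x)=\frac{a+b}2+\frac{a-b}2\coth\frac{(a-b)x}2=\frac1x+\frac{\mu_1}2+\frac{\mu_1^2-4\mu_2}{12}\,x+\cdots\,.
\]

\subsubsection*{The elliptic case}
Let $\sigma$, $\zeta$ and $\wp$ be the Weierstrass functions, viewed as Laurent series over $\Theta:=\bbQ[g_2,g_3]$. The Krichever-H\"ohn theory \cite{Kr,Ho} is defined by
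\[
\Phi(x)=\Phi(x;z,k):=e^{kx}\frac{\sigma(x+z)}{\sigma(x)\sigma(z)}=\frac1{\sigma(x)}\exp\Big(\eta x-\wp(z)\frac{x^2}2-\wp'(z)\frac{x^3}6-\cdots\Big)\,,
\]
where $\eta:=k+\zeta(z)$. Its coefficient ring is
\[
R:=\Theta[\eta,\wp(z),\wp'(z)]=\bbQ[\eta,\wp(z),\wp'(z),g_2]\ \subset\ \widehat R:=\Theta((z))[k]\,.
\]
This is the polynomial ring on the coefficients of $x,\dots,x^4$ in $x\Phi(x)$; it is the ring $\mathrm{Ell}_*$ of \cite{To}.

For the degenerate function $\sigma(x)=e^{-c^2x^2/24}(2/c)\sinh(cx/2)$, the series $\Phi$ becomes $\Phi_h$ when $c=a-b$, $c\coth(cz/2)=a+b$ and $k=c^2z/12$. So there is a homomorphism
\[
\spe\colon R\to\bbQ[\mu_1,\mu_2]\,,\qquad\spe(\Phi)=\Phi_h\,.
\]
Comparing the two expansions shows that it restricts to an isomorphism on $R_0:=\bbQ[\eta,\wp(z)]$.

The next lemma provides the analogue of $t\bbZ[t]$ in the definition of the Kazhdan-Lusztig basis. Let $\fm$ be the ideal $(z,k)$ of the subring $\Theta[[z]][k]\subset\widehat R$. It is closed under multiplication.

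\begin{lem}\label{lem:split}
We have $\widehat R=R\oplus\fm$.
\end{lem}

\begin{proof}
The $\Theta$-module $\widehat R/\fm$ is free on $1$ and the monomials $k^iz^{-j}$, with $i\ge0$ and $j\ge1$. Order these lexicographically in $(i,j)$, with $1$ the smallest. The $\Theta$-module $R$ is spanned by $1$ and the elements $\eta^{i+1}$ and $\eta^i\wp^{(j-2)}(z)$, with $i\ge0$ and $j\ge2$. Modulo $\fm$, the largest term of $\eta^{i+1}$ is $(i+1)k^iz^{-1}$, since $k^{i+1}\in\fm$. The largest term of $\eta^i\wp^{(j-2)}(z)$ is $(-1)^j(j-1)!\,k^iz^{-j}$. So these elements map to a basis of $\widehat R/\fm$.
\end{proof}

\subsubsection*{Borisov-Libgober classes}
Let $X$ be a Schubert variety, and let $X'\to X$ be an equivariant projective birational morphism, where $X'$ has canonical singularities. Take an equivariant log resolution $Z\to X'$, write $K_{Z/X'}=\sum_j(a_j-1)Z_j$, and let $\rho\colon Z\to X$ be the composite. Put
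\begin{equation}\label{eq:BL}
\calE(X'):=\rho_*\Big(\prod_ix_i\Phi(x_i)\prod_j\frac{\Phi(Z_j;a_jz,a_jk)}{\Phi(Z_j;z,k)}\cap[Z]\Big)\in H^T(X;\widehat R)\,,
\end{equation}
where the $x_i$ are the Chern roots of $T_Z$. Borisov and Libgober proved that this class does not depend on $Z$ \cite[Section 3]{BL05}. Their statement is non-equivariant, and we apply it to the approximations to the Borel construction. Their formula, written with theta functions, differs from \eqref{eq:BL} by normalizations and by the exponential of a multiple of $K_{X'}$, which is pulled back from $X'$.

Let $X^{\mathrm{can}}:=\Proj_X\bigoplus_{r\ge0}\rho_*\omega_Z^{\otimes r}$ be the relative canonical model. It exists by \cite{BCHM}, has canonical singularities, and does not depend on $Z$. Define
\[
\calE_w:=\calE(X(w)^{\mathrm{can}})\,.
\]
Both the canonical model and formula \eqref{eq:BL} commute with smooth base change and with products. Hence $\pi_J^!\calE_w=\calE_{ww_J}$, and $\calE_{(w,w')}=\calE_w\times\calE_{w'}$ for a product of two groups.

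\begin{lem}\label{lem:BLsmall}
If $Y\to U$ is a small resolution of a $B$-stable open subset of $X(w)$, then $\calE_w|_U$ is the elliptic class $[Y\to U]$. In particular, it has coefficients in $R$.
\end{lem}

\begin{proof}
A small resolution is a relative minimal model, that is, $K_Y$ is nef over $U$ \cite[Section 8]{To}. By the relative base point free theorem, there is a crepant morphism $Y\to U^{\mathrm{can}}$. By Lemma~\ref{lem:equiv} and equivariant resolution, $Y$ is the restriction to $U$ of an equivariant projective resolution $\overline Y\to X(w)$. Compute $\calE(\overline Y)$ and $\calE_w$ on a common log resolution. The numbers $a_j$ agree for every divisor $Z_j$ that meets the preimage of $U$, and the other divisors contribute the factor $1$ over $U$. So $\calE_w|_U=\calE(\overline Y)|_U=[Y\to U]$.
\end{proof}

\begin{exa}{\rm
In general, $\calE_w$ does not have coefficients in $R$. The Schubert divisor of the six-dimensional quadric is the cone over a four-dimensional quadric, and it is its own canonical model. Blowing up the vertex gives $a_1=4$. With $q=b/a$, the vertex contributes
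\[
\frac{1+q+2q^2+q^3+q^4}{1+q+q^2+q^3}=\frac{1+q+q^2}{1+q}
\]
to the stringy $\chi_y$-genus. So the hyperbolic degeneration of $\calE_w$ has a pole at $\mu_1=0$.}
\end{exa}

\subsubsection*{Removing the poles}
Restricting to the open cell, we see that
\begin{equation}\label{eq:tri}
\calE_w\in d_w[X(w)]+\sum_{v<w}\widehat R[[\ft]]\,[X(v)]\,,\qquad d_w:=\prod_\la\la\Phi(\la)\,.
\end{equation}
Here $[X(v)]$ is the Schubert cycle, and $\la$ runs over the weights of the open cell of $X(w)$. Note that $d_w$ is a unit of $R[[\ft]]$.

\begin{prop}\label{prop:birkhoff}
There is a unique class
\[
D_w=\calE_w+\sum_{v<w}m_{v,w}\,\calE_v\,,\qquad m_{v,w}\in\fm[[\ft]]\,,
\]
that lies in $H^T(X(w);R)$. If $\calE_w$ has coefficients in $R$ on a $B$-stable open subset $U$, then $D_w|_U=\calE_w|_U$.
\end{prop}

\begin{proof}
We determine $m_{v,w}$ by descending induction on $v$. By \eqref{eq:tri}, the coefficient of $[X(v)]$ in $D_w$ has the form $d_v(m_{v,w}+r_v)$, where $r_v\in\widehat R[[\ft]]$ depends only on the $m_{v',w}$ with $v'>v$. It lies in $R[[\ft]]$ if and only if $m_{v,w}+r_v$ does. By Lemma~\ref{lem:split}, exactly one $m_{v,w}\in\fm[[\ft]]$ has this property.

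The set of $v\le w$ whose cell lies in $U$ is closed upwards. Under the hypothesis of the second claim, the same induction gives $r_v\in R[[\ft]]$, and so $m_{v,w}=0$, for all such $v$. For the other $v$ we have $\calE_v|_U=0$.
\end{proof}

By \eqref{eq:tri}, the classes $\spe(D_v)$, for $v\le w$, form a basis of $H^T(X(w);\bbQ[\mu_1,\mu_2])$. So the following definition makes sense.

\begin{dfn}
The elliptic KL-Schubert class $\KLe_w\in H^T(X(w);R)$ is the unique $R_0[[\ft]]$-linear combination of the $D_v$, for $v\le w$, whose image under $\spe$ is $\ic{X(w)}$.
\end{dfn}

No reduced word or resolution enters this definition. We now state the main result of this section.

\begin{thm}\label{thm:elliptic}
For any $G/P_J$, the classes $\KLe_w$ form a basis over $R[[\ft]]$ of its equivariant elliptic cohomology. They have the following properties.
\begin{enumerate}
\item The hyperbolic specialization of $\KLe_w$ is the KL-Schubert class.
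\item If $Y\to U$ is a small resolution of a $B$-stable open subset $U\subset X(w)$, then $\KLe_w|_U=[Y\to U]$. In particular, $\KLe_w$ is the class of every small resolution of $X(w)$, and it is the fundamental class if $X(w)$ is smooth.
\item We have $\pi_J^!\KLe_w=\KLe_{ww_J}$, and $\KLe_{(w,w')}=\KLe_w\times\KLe_{w'}$ for a product of two groups.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from the definition and Proposition~\ref{prop:KL}.

For (2), Lemma~\ref{lem:BLsmall} and Proposition~\ref{prop:birkhoff} give $D_w|_U=[Y\to U]$. By Theorem~\ref{thm:class}, the specialization of this class is $\ic U=\ic{X(w)}|_U$. The classes $\spe(D_v)|_U$, for the cells in $U$, form a basis on $U$. So, among these $v$, the coefficient of $D_v$ in $\KLe_w$ is $1$ for $v=w$ and $0$ otherwise. This proves (2). Taking $U$ to be the open cell shows that the $\KLe_w$ are unitriangular with respect to the $D_w$, so they form a basis.

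For (3), the class $\pi_J^!D_w$ has coefficients in $R$ and lies in $\calE_{ww_J}+\sum_{v<w}\fm[[\ft]]\,\calE_{vw_J}$. By uniqueness, it is $D_{ww_J}$. In the same way, since $\fm$ is closed under multiplication, $D_w\times D_{w'}=D_{(w,w')}$. Thus $\pi_J^!\KLe_w$ and $\KLe_w\times\KLe_{w'}$ are combinations of the classes $D_v$ whose coefficients are power series over $R_0$. By Theorem~\ref{thm:class}~(1) and (3), their specializations are $\ic{X(ww_J)}$ and $\ic{X(w)\times X(w')}$. This proves (3).
\end{proof}

\begin{rema}{\rm
Over $\bbQ$, property (2) cannot hold in a larger theory. The Schubert divisor of the Grassmannian of planes in $\mathbb C^4$ has a threefold node, and its two small resolutions differ by the universal torus-equivariant classical flop. By \cite[Theorem 4.1]{To}, a rational genus that is invariant under classical flops factors through $R$.}
\end{rema}

\begin{thebibliography}{BCHM}

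\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem[BL03]{BL03} L.~Borisov and A.~Libgober. Elliptic genera of singular varieties. \emph{Duke Math. J.} 116 (2003).

\bibitem[BL05]{BL05} L.~Borisov and A.~Libgober. McKay correspondence for elliptic genera. \emph{Ann. of Math.} 161 (2005).

\bibitem[BSY]{BSY} J.-P.~Brasselet, J.~Sch\"urmann, and S.~Yokura. Hirzebruch classes and motivic Chern classes for singular spaces. \emph{J. Topol. Anal.} 2 (2010).

\bibitem[BE]{BE} P.~Bressler and S.~Evens. The Schubert calculus, braid relations, and generalized cohomology. \emph{Trans. Amer. Math. Soc.} 317 (1990).

\bibitem[CMS]{CMS} S.~Cappell, L.~Maxim, and J.~Shaneson. Hodge genera of algebraic varieties I. \emph{Comm. Pure Appl. Math.} 61 (2008).

\bibitem[CK]{CK} A.~Connes and D.~Kreimer. Renormalization in quantum field theory and the Riemann-Hilbert problem I. \emph{Comm. Math. Phys.} 210 (2000).

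\bibitem[DL]{DL} S.~Dai and M.~Levine. Connective algebraic $K$-theory. \emph{J. K-Theory} 13 (2014).

\bibitem[Gi]{Gi} V.~Ginzburg. Characteristic varieties and vanishing cycles. \emph{Invent. Math.} 84 (1986).

\bibitem[GM83]{GM83} M.~Goresky and R.~MacPherson. Intersection homology II. \emph{Invent. Math.} 72 (1983).

\bibitem[GM84]{GM84} M.~Goresky and R.~MacPherson. Problems and bibliography on intersection homology. In \emph{Intersection Cohomology}, Progr. Math. 50, Birkh\"auser, 1984.

\bibitem[HMSZ]{HMSZ} A.~Hoffnung, J.~Malag\'on-L\'opez, A.~Savage, and K.~Zainoulline. Formal Hecke algebras and algebraic oriented cohomology theories. \emph{Selecta Math.} 20 (2014).

\bibitem[Ho]{Ho} G.~H\"ohn. Komplexe elliptische Geschlechter und $S^1$-\"aquivariante Kobordismustheorie. Diplomarbeit, Bonn, 1991.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira. \emph{Sheaves on Manifolds}. Springer, 1990.

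\bibitem[Kr]{Kr} I.~Krichever. Generalized elliptic genera and Baker-Akhiezer functions. \emph{Math. Notes} 47 (1990).

\bibitem[La]{La} G.~Laumon. Sur la cat\'egorie d\'eriv\'ee des $\mathcal D$-modules filtr\'es. In Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[LSZZ]{LSZZ} C.~Lenart, C.~Su, K.~Zainoulline, and C.~Zhong. Geometric properties of the Kazhdan-Lusztig Schubert basis. \emph{Algebra Number Theory} 17 (2023); arXiv:2009.06595.

\bibitem[LZ]{LZ} C.~Lenart and K.~Zainoulline. A Schubert basis in equivariant elliptic cohomology. \emph{New York J. Math.} 23 (2017).

\bibitem[LZZ]{LZZ} C.~Lenart, K.~Zainoulline, and C.~Zhong. Parabolic Kazhdan-Lusztig basis, Schubert classes, and equivariant oriented cohomology. \emph{J. Inst. Math. Jussieu} 19 (2020).

\bibitem[LZeZ]{LZeZ} C.~Lenart, K.~Zehr, and C.~Zhong. Billey-type formula for KL-Schubert classes in hyperbolic cohomology. arXiv:2604.09416.

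\bibitem[LM]{LM} M.~Levine and F.~Morel. \emph{Algebraic Cobordism}. Springer, 2007.

\bibitem[RW]{RW} R.~Rim\'anyi and A.~Weber. Elliptic classes of Schubert varieties via Bott-Samelson resolution. \emph{J. Topol.} 13 (2020).

\bibitem[Sa88]{Sa88} M.~Saito. Modules de Hodge polarisables. \emph{Publ. Res. Inst. Math. Sci.} 24 (1988).

\bibitem[Sa90]{Sa90} M.~Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.} 26 (1990).

\bibitem[Sc]{Sc} J.~Sch\"urmann. Characteristic classes of mixed Hodge modules. In \emph{Topology of Stratified Spaces}, MSRI Publ. 58, 2011.

\bibitem[Sp]{Sp} T.~A.~Springer. Quelques applications de la cohomologie d'intersection. \emph{Ast\'erisque} 92--93 (1982).

\bibitem[St]{St} The Stacks Project Authors. \emph{The Stacks Project}.

\bibitem[Ta]{Ta} T.~Tanisaki. Hodge modules, equivariant $K$-theory and Hecke algebras. \emph{Publ. Res. Inst. Math. Sci.} 23 (1987).

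\bibitem[To]{To} B.~Totaro. Chern numbers for singular varieties and elliptic homology. \emph{Ann. of Math.} 151 (2000).

\bibitem[Wa]{Wa} C.-L.~Wang. $K$-equivalence in birational geometry and characterizations of complex elliptic genera. \emph{J. Algebraic Geom.} 12 (2003).

\end{thebibliography}

\end{document}
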